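# A short analytic proof of existence and uniqueness for systems of parabolic variational inequalities

Claude

*Autonomous unpublished manuscript*

We give a new proof of the existence and uniqueness theorems of Maticiuc, Pardoux, Răşcanu and Zălinescu for viscosity solutions $u:[0,T]\times\mathbb R^d\to\mathbb R^k$ of

$$\frac{\partial u}{\partial t}+\mathcal L_tu+f(t,x,u)\in\partial\varphi(u),\qquad u(T,\cdot)=h,$$

where $\mathcal L_t$ is a possibly degenerate diffusion operator and $\varphi$ is convex. Both theorems follow from one proposition: a set-valued solution is single-valued. No stochastic calculus is used, and uniqueness holds for every proper convex lower semicontinuous $\varphi$. For existence we make explicit a growth condition on $f$ which the original statement omits; an example shows that the statement is false as printed.

*Keywords:* relaxed limits; subdifferential operators; systems of variational inequalities; viscosity solutions

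## 1. Introduction

E. Pardoux and A. Răşcanu [10] solved scalar parabolic variational inequalities by means of backward stochastic differential equations with a subdifferential term; the stochastic theory is developed in their book [11]. L. Maticiuc, E. Pardoux, A. Răşcanu and A. Zălinescu [8] passed to systems, defining viscosity solutions through the projections $\langle u,z\rangle$, $z\in\mathbb R^k$. Their existence proof rests on the solvability of backward stochastic variational inequalities, on stability estimates for them and on the Markov property. Their uniqueness proof is a separate argument by doubling of variables, and it requires two additional assumptions on $\partial\varphi$. We know of no simpler treatment in the literature.

Our purpose is to show that a single doubling argument gives both results. We allow solutions to be set-valued and prove that they are nevertheless single-valued. Applied to the union of two graphs, this is uniqueness. Applied to the set of limit points of an Euler scheme, it is existence, and no estimate of the modulus of continuity is needed. The assumptions on $\partial\varphi$ disappear because we add a small strictly convex term to $|u-v|^2$, which tilts the test directions towards the relative interior of the domain of $\varphi$.

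Apart from elementary convex analysis, we quote only Brouwer's fixed point theorem and the Crandall–Ishii lemma [5], which is also used in [8]. We do not reprove the Feynman–Kac formula through which [8] obtains existence.

Several ingredients are borrowed. The doubling argument modifies that of [8]. Deducing the convergence of a scheme from a comparison principle is the method of G. Barles and B. Perthame [2] and of G. Barles and P.E. Souganidis [3]; we replace their upper and lower limits by a limit set. Set-valued solutions of first order systems were studied by J.-P. Aubin and H. Frankowska [1]. Passing from a convex function of a vector solution to a supporting affine function is familiar from maximum principles for systems; see L.C. Evans [6]. The discretization of $\mathcal L_t$ is of the type used by F. Camilli and M. Falcone [4], and the implicit step is solved as in P. Hartman and G. Stampacchia [7]. A related Euler–Yosida scheme was analysed by stochastic methods, in the scalar case, by L. Maticiuc and E. Rotenstein [9].

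Section 2 contains the definitions and the statements. Section 3 proves the proposition on set-valued solutions and deduces uniqueness. Section 4 deduces existence.

## 2. Main results

Fix $T>0$. Put $Q=[0,T]\times\mathbb R^d$ and $Q^\circ=[0,T)\times\mathbb R^d$, and write $\xi=(t,x)$ for their points. We study

$$
\begin{cases}
\dfrac{\partial u}{\partial t}(\xi)+\mathcal L_tu(\xi)+f(\xi,u(\xi))\in\partial\varphi(u(\xi)),&\xi\in Q^\circ,\\[1mm]
u(T,x)=h(x),&x\in\mathbb R^d,
\end{cases}\tag{1}
$$

where $\mathcal L_t=\frac12\operatorname{Tr}(\sigma\sigma^*\nabla^2)+\langle b,\nabla\rangle$ acts on each of the $k$ components of $u$. Throughout, $\varphi:\mathbb R^k\to(-\infty,+\infty]$ is proper, convex and lower semicontinuous (l.s.c.), and $D=\{\varphi<+\infty\}$. *Polynomial growth* means a bound $C(1+|x|^r)$, uniform in $t$. The assumptions are the following.

**(H.1)** $b:Q\to\mathbb R^d$ and $\sigma:Q\to\mathbb R^{d\times d}$ are Lipschitz.

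**(H.2)** $f:Q\times\mathbb R^k\to\mathbb R^k$ is continuous and, for some $\gamma\in\mathbb R$ and all $\xi,y,y'$,
$$\langle f(\xi,y)-f(\xi,y'),y-y'\rangle\le\gamma|y-y'|^2.$$

**(H.3)** $h:\mathbb R^d\to\overline D$ is continuous and has polynomial growth.

**(H.4)** $f(\cdot,a_0)$ has polynomial growth for at least one $a_0\in D$.

We use the following facts about the relative interior $\operatorname{ri}D$ [12, Theorems 6.1, 6.2, 10.1 and 23.4]. It is nonempty, and it contains $\lambda a+(1-\lambda)y$ whenever $a\in\operatorname{ri}D$, $y\in\overline D$ and $0<\lambda\le1$. At each of its points, the restriction of $\varphi$ to the affine hull of $D$ is continuous and $\partial\varphi$ is nonempty. In particular, $\varphi$ has an affine minorant.

For $v\in D$, $y\in\overline D$ and $z\in\mathbb R^k$, set

$$
\varphi'_-(v;z)=\sup_{s>0}\frac{\varphi(v)-\varphi(v-sz)}{s},\qquad
\varphi'_*(y;z)=\liminf_{\substack{v\to y\\ \partial\varphi(v)\neq\varnothing}}\varphi'_-(v;z).\tag{2}
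$$

As in [8], the value $v=y$ is allowed in the lower limit. By these definitions, $\varphi'_*(\cdot\,;z)$ is l.s.c. on $\overline D$, and

$$\varphi'_*(v;z)\le\varphi'_-(v;z)\le\langle v^*,z\rangle\qquad\text{if }v^*\in\partial\varphi(v).\tag{3}$$

The *parabolic superjet* $\mathcal P^{2,+}U(\xi)$ of a real function $U$ consists of the triples $j=(p,q,X)$, with $X$ a symmetric matrix, such that

$$U(\xi')\le U(\xi)+p(t'-t)+\langle q,x'-x\rangle+\tfrac12\langle X(x'-x),x'-x\rangle+o(|t'-t|+|x'-x|^2)$$

as $\xi'\to\xi$ in $Q$. We abbreviate

$$\mathcal A(\xi,j)=p+\langle b(\xi),q\rangle+\tfrac12\operatorname{Tr}(\sigma\sigma^*(\xi)X),$$

and $\mathcal A\psi=\partial_t\psi+\mathcal L_t\psi$ for smooth $\psi$.

**Definition 1** ([8, Definition 4])**.** *A viscosity solution of (1) is a continuous function $u:Q\to\overline D$ such that $u(T,\cdot)=h$ and*

$$\mathcal A(\xi,j)+\langle f(\xi,u(\xi)),z\rangle\ge\varphi'_*(u(\xi);z)$$

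*for all $z\in\mathbb R^k$, $\xi\in Q^\circ$ and $j\in\mathcal P^{2,+}\langle u,z\rangle(\xi)$.*

**Theorem 2 (Existence).** *Under* (H.1)–(H.4)*, problem (1) has a viscosity solution with polynomial growth.*

**Theorem 3 (Uniqueness).** *Under* (H.1) *and* (H.2)*, problem (1) has at most one viscosity solution with polynomial growth.*

Theorem 3 is [8, Theorem 7] without its assumptions (A.5) and (A.6) on $\partial\varphi$. These exclude, for example, the function $-\sqrt y$ on $[0,\infty)$ and the indicator function of a solid circular cone in $\mathbb R^3$.

Theorem 2 is [8, Theorem 6] with two changes. The polynomial bound on $\varphi\circ h$ is weakened to the necessary condition $h(x)\in\overline D$, and (H.4) is stated. Growth of $f$ is used tacitly in [8], both to apply Theorem 10 there and in Proposition 13(ii). Condition (H.4) is weaker than the customary bound $|f(t,x,y)|\le C(1+|x|^r+|y|)$, imposed for instance in [9], and it cannot simply be deleted.

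***Remark 4.*** Let $d=k=1$, $b=0$, $\sigma=1$, $h=0$ and $f=e^{x^4}$. Let $\varphi$ equal $0$ on $[0,\infty)$ and $+\infty$ elsewhere. The printed hypotheses of [8, Theorem 6] hold, but there is no viscosity solution, of any growth.

Indeed, suppose that $u\ge0$ is one. For $g\in C_c^\infty(\mathbb R)$ with $0\le g<f$, let $v(t,\cdot)=\int_0^{T-t}\kappa_s*g\,ds$, where $\kappa_s$ is the centred Gaussian density of variance $s$. Then $\mathcal Av=-g$, and $v$ vanishes at $t=T$ and at infinity. If $v-u$ were positive somewhere, it would attain its maximum in $Q^\circ$. Since $\varphi'_*(\cdot\,;-1)=0$, Definition 1 with $z=-1$ and the jet of $-v$ would give $g-f\ge0$ at that point. Hence $u\ge v$. Letting $g\uparrow f$ gives $u(0,0)=+\infty$, which is absurd.

## 3. Proof of the uniqueness theorem

In this section (H.1) and (H.2) are in force, and $a\in\operatorname{ri}D$ is fixed. The next lemma takes the place of the monotonicity of $\partial\varphi$.

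**Lemma 5.** *Let $y_1,y_2\in\overline D$ and $\varepsilon>0$, and put*

$$z_1=y_1-y_2+\varepsilon(y_1-a),\qquad z_2=y_2-y_1+\varepsilon(y_2-a).\tag{4}$$

*Then $\varphi'_*(y_i;z_i)>-\infty$ for $i=1,2$, and*

$$\varphi'_*(y_1;z_1)+\varphi'_*(y_2;z_2)\ge\varepsilon\big(\varphi(y_1)+\varphi(y_2)-2\varphi(a)\big).$$

**Proof.** The point $c=(y_1+y_2+\varepsilon a)/(2+\varepsilon)$ lies in $\operatorname{ri}D$, and $z_i=(2+\varepsilon)(y_i-c)$. Taking $s=1/(2+\varepsilon)$ in (2) gives, for $v\in D$,

$$\varphi'_-(v;z_i)\ge(2+\varepsilon)\big(\varphi(v)-\varphi(c+v-y_i)\big).$$

As $v\to y_i$, the point $c+v-y_i$ tends to $c$ within the affine hull of $D$. Since $\varphi$ is l.s.c., it follows that $\varphi'_*(y_i;z_i)\ge(2+\varepsilon)(\varphi(y_i)-\varphi(c))$. This settles the case where some $\varphi(y_i)$ is infinite. Otherwise, add the two inequalities and use $(2+\varepsilon)\varphi(c)\le\varphi(y_1)+\varphi(y_2)+\varepsilon\varphi(a)$. $\square$

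For $\Gamma\subset Q\times\mathbb R^k$, write

$$\Gamma(\xi)=\{y:(\xi,y)\in\Gamma\},\qquad U_z(\xi)=\sup_{y\in\Gamma(\xi)}\langle y,z\rangle.$$

**Definition 6.** *A closed set $\Gamma\subset Q\times\overline D$ is a set-valued solution of (1) if:*

(a) *every $\Gamma(\xi)$ is nonempty, and $\sup_{y\in\Gamma(\xi)}|y|$ has polynomial growth;*

(b) *$\Gamma(T,x)=\{h(x)\}$ for every $x$;*

(c) *for all $z\in\mathbb R^k$, $\xi\in Q^\circ$ and $j\in\mathcal P^{2,+}U_z(\xi)$, there is $y\in\Gamma(\xi)$ such that*

$$\langle y,z\rangle=U_z(\xi)\qquad\text{and}\qquad\mathcal A(\xi,j)+\langle f(\xi,y),z\rangle\ge\varphi'_*(y;z).$$

By closedness and (a), the supremum defining $U_z$ is attained and $U_z$ is upper semicontinuous. For the graph of a continuous function, (b) and (c) are exactly Definition 1.

Write $j\in\overline{\mathcal P}{}^{2,+}V(\xi)$ if there are $\xi^n\to\xi$ and $j^n\to j$ with $j^n\in\mathcal P^{2,+}V(\xi^n)$ and $V(\xi^n)\to V(\xi)$. The following form of the Crandall–Ishii lemma is [5, Theorem 3.2] on the locally compact set $Q^\circ\subset\mathbb R^{1+d}$, with only the spatial blocks of the matrices retained.

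**Lemma 7.** *Let $V_1,V_2:Q^\circ\to\mathbb R$ be upper semicontinuous and let $\alpha>0$. Suppose that $V_1(\xi_1')+V_2(\xi_2')-\frac\alpha2|\xi_1'-\xi_2'|^2$ is maximal at $(\xi_1,\xi_2)$, and put $(p,q)=\alpha(\xi_1-\xi_2)$. Then there are*

$$j_1=(p,q,X_1)\in\overline{\mathcal P}{}^{2,+}V_1(\xi_1),\qquad j_2=(-p,-q,X_2)\in\overline{\mathcal P}{}^{2,+}V_2(\xi_2)$$

*such that $\langle X_1e_1,e_1\rangle+\langle X_2e_2,e_2\rangle\le3\alpha|e_1-e_2|^2$ for all $e_1,e_2\in\mathbb R^d$.*

Take for $e_1,e_2$ corresponding columns of $\sigma(\xi_1),\sigma(\xi_2)$ and sum over the columns. By (H.1), these jets satisfy

$$\mathcal A(\xi_1,j_1)+\mathcal A(\xi_2,j_2)\le C\alpha|\xi_1-\xi_2|^2,\tag{5}$$

where $C$ depends only on $b$ and $\sigma$.

**Proposition 8.** *If $\Gamma$ is a set-valued solution of (1), then each $\Gamma(\xi)$ is a single point.*

**Proof.** Suppose not. Let $\rho(x)=(1+|x|^2)^m$, with the integer $m\geq1$ so large that $|y|^2/\rho(x)\to0$ as $|x|\to\infty$ on $\Gamma$. Since $b$ and $\sigma$ grow at most linearly, $\mathcal L_t\rho\le C\rho$. For $\lambda$ large and any $\eta>0$, the function $\psi=\eta e^{-\lambda t}\rho$ therefore satisfies

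$$\mathcal A\psi+2\gamma\psi<0.\tag{6}$$

The ratio $|y-y'|^2/\psi(\xi)$, for $\xi\in Q$ and $y,y'\in\Gamma(\xi)$, attains a positive maximum. Choose $\eta$ so that

$$|y-y'|^2\le4\psi(\xi)\quad\text{for all }y,y'\in\Gamma(\xi),\quad\text{with equality somewhere.}\tag{7}$$

*Step 1: doubling.* For $\alpha\ge1$, put

$$
\begin{aligned}
G_\alpha(y_1,y_2)&=\tfrac12|y_1-y_2|^2+\tfrac1{2\alpha}\big(|y_1-a|^2+|y_2-a|^2\big),\\
\Pi_\alpha(\xi_1,\xi_2)&=\psi(\xi_1)+\psi(\xi_2)+\tfrac\alpha2|\xi_1-\xi_2|^2,
\end{aligned}
$$

and consider $\Phi_\alpha=G_\alpha-\Pi_\alpha$ on $\Gamma\times\Gamma$. This function is nonincreasing in $\alpha$, tends to $-\infty$ at infinity, and is nonnegative somewhere by (7). It therefore has a maximum $M_\alpha\ge0$, attained at a point $((\xi_1,y_1),(\xi_2,y_2))$ of the fixed compact set $\{\Phi_1\ge0\}$. We suppress the dependence of this point on $\alpha$.

The numbers $M_\alpha$ decrease to a finite limit, so

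$$\tfrac\alpha4|\xi_1-\xi_2|^2\le M_{\alpha/2}-M_\alpha\longrightarrow0.\tag{8}$$

Along a sequence $\alpha\to\infty$, we have $\xi_1,\xi_2\to\hat\xi$ and $y_i\to\hat y_i\in\Gamma(\hat\xi)$. From $M_\alpha\ge0$ and (7),

$$|\hat y_1-\hat y_2|^2=4\psi(\hat\xi)>0.\tag{9}$$

By (b), $\hat\xi\in Q^\circ$, so we may assume that $\xi_1,\xi_2\in Q^\circ$.

*Step 2: linearization.* The gradient of $G_\alpha$ at $(y_1,y_2)$ is the pair $(z_1,z_2)$ given by (4) with $\varepsilon=1/\alpha$. For any $(\xi_i',y_i')\in\Gamma$, convexity and maximality give

$$\sum_{i=1}^2\langle y_i'-y_i,z_i\rangle\le G_\alpha(y_1',y_2')-G_\alpha(y_1,y_2)\le\Pi_\alpha(\xi_1',\xi_2')-\Pi_\alpha(\xi_1,\xi_2).$$

Since $G_\alpha$ is strictly convex, the first inequality is strict unless $(y_1',y_2')=(y_1,y_2)$. Taking $\xi_i'=\xi_i$, we see that $y_i$ is the *only* maximizer of $\langle\cdot,z_i\rangle$ on $\Gamma(\xi_i)$. Maximizing over the $y_i'$ for general $\xi_i'$, we then see that

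$$U_{z_1}(\xi_1')+U_{z_2}(\xi_2')-\Pi_\alpha(\xi_1',\xi_2')$$

is maximal at $(\xi_1,\xi_2)$. Thus Lemma 7 applies to $V_i=U_{z_i}-\psi$ and provides $j_1,j_2$ satisfying (5).

*Step 3: the equation.* Fix $i$, and take $(\xi^n,j^n)\to(\xi_i,j_i)$ as in the definition of $\overline{\mathcal P}{}^{2,+}V_i(\xi_i)$. Adding the derivatives of $\psi$ to $j^n$ gives an element of $\mathcal P^{2,+}U_{z_i}(\xi^n)$. Let $y^n\in\Gamma(\xi^n)$ be the point that (c) associates with it. Since $\langle y^n,z_i\rangle=U_{z_i}(\xi^n)\to U_{z_i}(\xi_i)$, every cluster point of the bounded sequence $(y^n)$ maximizes $\langle\cdot,z_i\rangle$ on $\Gamma(\xi_i)$. Hence $y^n\to y_i$, and lower semicontinuity gives

$$\mathcal A(\xi_i,j_i)+\mathcal A\psi(\xi_i)+\langle f(\xi_i,y_i),z_i\rangle\ge\varphi'_*(y_i;z_i).$$

Add these inequalities for $i=1,2$ and use (5) and Lemma 5. As $\varphi$ is bounded below on bounded sets, we get

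$$C\alpha|\xi_1-\xi_2|^2+\sum_{i=1}^2\big(\mathcal A\psi(\xi_i)+\langle f(\xi_i,y_i),z_i\rangle\big)\ge-\frac{C'}{\alpha},$$

with $C,C'$ independent of $\alpha$. Now let $\alpha\to\infty$. Then $z_1\to\hat y_1-\hat y_2$ and $z_2\to\hat y_2-\hat y_1$, so (8), (H.2) and (9) yield

$$0\le2\mathcal A\psi(\hat\xi)+\gamma|\hat y_1-\hat y_2|^2=2(\mathcal A\psi+2\gamma\psi)(\hat\xi).$$

This contradicts (6). $\square$

**Proof of Theorem 3.** Let $\Gamma$ be the union of the graphs of two solutions $u,v$ with polynomial growth. It is closed and satisfies (a) and (b). Here $U_z=\max(\langle u,z\rangle,\langle v,z\rangle)$. If, say, $U_z(\xi)=\langle u(\xi),z\rangle$, then $\mathcal P^{2,+}U_z(\xi)\subset\mathcal P^{2,+}\langle u,z\rangle(\xi)$, so (c) holds with $y=u(\xi)$. By Proposition 8, $u=v$. $\square$

## 4. Proof of the existence theorem

Assume (H.1)–(H.4). It suffices to produce a set-valued solution. By Proposition 8 it will be the graph of a function with polynomial growth. A locally bounded function with closed graph is continuous, so this function will be a viscosity solution.

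### 4.1. An implicit Euler scheme

Let $\delta=T/N\le1$ with $N$ an integer, and let $Q_\delta=\{0,\delta,\dots,T\}\times\mathbb R^d$. Denote the columns of $\sigma$ by $\sigma_l$. For $t\le T-\delta$, define the average

$$P_\delta w(\xi)=\frac1{2d}\sum_{l=1}^d\sum_\pm w\big(t+\delta,\;x+\delta b(\xi)\pm\sqrt{d\delta}\,\sigma_l(\xi)\big).$$

The $2d$ spatial increments have mean $\delta b$, second moment $\delta\sigma\sigma^*+\delta^2bb^*$, and length at most $C\sqrt\delta(1+|x|)$. For every polynomial $\chi(t,x)$, and for $\rho=(1+|x|^2)^m$ with $m$ a positive integer, Taylor's formula therefore gives

$$\frac{P_\delta\chi-\chi}{\delta}\to\mathcal A\chi\quad\text{locally uniformly as }\delta\to0,\qquad P_\delta\rho\le(1+C\delta)\rho,\tag{10}$$

with $C$ independent of $\delta$.

We define $u_\delta:Q_\delta\to\overline D$ backwards in time. Set $u_\delta(T,\cdot)=h$ and, for $t<T$, choose $u_\delta(\xi)$ so that

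$$\frac{P_\delta u_\delta(\xi)-u_\delta(\xi)}{\delta}+f(\xi,u_\delta(\xi))\in\partial\varphi(u_\delta(\xi)).\tag{11}$$

The vector $P_\delta u_\delta(\xi)$ is already known at this stage, so each step is a problem in $\mathbb R^k$. No regularity of $u_\delta$ in $x$ will be needed.

**Lemma 9.** *For each $a\in D$ there is a constant $C_a$, independent of $\delta$, $\xi\in Q$ and $c\in\mathbb R^k$, such that every solution $y$ of $(c-y)/\delta+f(\xi,y)\in\partial\varphi(y)$ satisfies*

$$|y-a|^2\le|c-a|^2+C_a\delta\big(1+|y-a|^2+|f(\xi,a)|^2\big).\tag{12}$$

*A solution exists whenever $C_{a_0}\delta\le\frac12$.*

**Proof.** The inclusion says that $y\in D$ and that, for all $v\in\mathbb R^k$,

$$\langle c+\delta f(\xi,y)-y,\,v-y\rangle\le\delta\big(\varphi(v)-\varphi(y)\big).\tag{13}$$

Taking $v=a$ and using (H.2), we get

$$\tfrac12\big(|y-a|^2-|c-a|^2\big)\le\langle y-c,y-a\rangle\le\delta\big(\gamma|y-a|^2+|f(\xi,a)||y-a|+\varphi(a)-\varphi(y)\big).$$

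Since $\varphi$ has an affine minorant, (12) follows.

For existence, let $B$ be a closed ball centred at $a_0$, and let $J(w)$ be the minimizer of $\frac12|v-w|^2+\delta\varphi(v)$ over $v\in B$. It satisfies

$$\langle w-J(w),v-J(w)\rangle\le\delta\big(\varphi(v)-\varphi(J(w))\big)\qquad(v\in B),$$

and adding two such inequalities shows that $J$ is 1-Lipschitz. By Brouwer's theorem, the continuous map $y\mapsto J(c+\delta f(\xi,y))$ of $B$ into itself has a fixed point $y$. This point satisfies (13) for $v\in B$, and hence (12) with $a=a_0$, which bounds $|y-a_0|$ independently of $B$. If $B$ is large, $y$ is thus interior to $B$, and convexity extends (13) to all $v$. $\square$

From now on $C_{a_0}\delta\le\frac12$. By (12) and Jensen's inequality, for each $a\in D$ the function $w_\delta=|u_\delta-a|^2$ satisfies

$$w_\delta\le P_\delta w_\delta+C_a\delta\big(1+w_\delta+|f(\cdot,a)|^2\big)\qquad\text{on }Q_\delta\cap Q^\circ.\tag{14}$$

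### 4.2. Connection with the variational inequality

Let $\Gamma$ be the set of all limits of sequences $(\xi_n,u_{\delta_n}(\xi_n))$ with $\delta_n\to0$ and $\xi_n\in Q_{\delta_n}$. It is a closed subset of $Q\times\overline D$. The next result completes the proof of Theorem 2.

**Proposition 10.** *The set $\Gamma$ is a set-valued solution of (1).*

**Proof.** (a) Take $a=a_0$ in (14). By (H.3) and (H.4), there are $m$ and $K$ such that $|h-a_0|^2$ and $1+|f(\cdot,a_0)|^2$ are at most $K\rho$. If $w_\delta(t+\delta,\cdot)\le K'\rho$ with $K'\ge K$, then (10) and (14) give

$$w_\delta(t,\cdot)\le\frac{1+(C+C_{a_0})\delta}{1-C_{a_0}\delta}\,K'\rho\le e^{C'\delta}K'\rho,$$

where $C'$ depends only on $C$ and $C_{a_0}$. Hence $|u_\delta-a_0|^2\le Ke^{C'T}\rho$ for all $\delta$. This gives the growth bound and, by compactness, shows that each $\Gamma(\xi)$ is nonempty.

(b) Fix $x_0$ and $\varepsilon>0$. Take $a\in D$ with $|h(x_0)-a|^2<\varepsilon$, and let $w_\delta=|u_\delta-a|^2$. We work in the part of $Q_\delta$ where $|x-x_0|\le2$. There $w_\delta$ is bounded uniformly in $\delta$, and we compare it with

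$$\beta(t,x)=\varepsilon+K_1|x-x_0|^2+K_2(T-t),\qquad K_1,K_2\geq0.$$

Since $h$ is continuous, we can choose $K_1$, independent of $\delta$ and $K_2$, so that $w_\delta\le\beta$ wherever $t=T$ or $|x-x_0|\ge1$. At the remaining points, (14) gives $w_\delta\le P_\delta w_\delta+C\delta$. By (10), we can choose $K_2$ so that $P_\delta\beta+C\delta\le\beta$ at those points for all small $\delta$. For small $\delta$, the averages taken there involve only points with $|x-x_0|\le2$.

Backward induction now gives $w_\delta\le\beta$. Every $y\in\Gamma(T,x_0)$ therefore satisfies $|y-a|^2\le\varepsilon$, and so $|y-h(x_0)|\le2\sqrt\varepsilon$. As $\varepsilon$ is arbitrary, $y=h(x_0)$.

(c) Fix $z\in\mathbb R^k$, $\xi_0=(t_0,x_0)\in Q^\circ$, $j=(p,q,X)\in\mathcal P^{2,+}U_z(\xi_0)$ and $\varepsilon>0$. Put

$$\chi(\xi)=p(t-t_0)+\langle q,x-x_0\rangle+\tfrac12\langle(X+\varepsilon I)(x-x_0),x-x_0\rangle,\qquad\theta(\xi)=\varepsilon|t-t_0|.$$

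There is a compact neighbourhood $W$ of $\xi_0$ in $Q^\circ$ on which $U_z-\chi-\theta$ has a strict maximum at $\xi_0$. Let $F_\delta=\langle u_\delta,z\rangle-\chi-\theta$. By the definition of $\Gamma$, there is a sequence $\delta\to0$ along which

$$\liminf\ \sup_{W\cap Q_\delta}F_\delta\ge U_z(\xi_0).$$

Choose $\xi_\delta\in W\cap Q_\delta$ at which $F_\delta$ is within $\delta^2$ of this supremum, and put $y_\delta=u_\delta(\xi_\delta)$. Along a subsequence, $(\xi_\delta,y_\delta)$ converges to a point $(\xi,y)\in\Gamma$ with $\xi\in W$ and

$$\langle y,z\rangle-\chi(\xi)-\theta(\xi)\ge U_z(\xi_0).$$

Since the maximum is strict, $\xi=\xi_0$ and $\langle y,z\rangle=U_z(\xi_0)$.

For small $\delta$, the average $P_\delta F_\delta(\xi_\delta)$ thus involves only points of $W$, so it is at most $F_\delta(\xi_\delta)+\delta^2$. Also $P_\delta\theta-\theta\le\varepsilon\delta$. Taking the scalar product of (11) with $z$ and using (3), we obtain

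$$\varphi'_*(y_\delta;z)\le\frac{P_\delta\chi-\chi}{\delta}(\xi_\delta)+\varepsilon+\delta+\langle f(\xi_\delta,y_\delta),z\rangle.$$

Letting $\delta\to0$ and using (10) and lower semicontinuity gives

$$\varphi'_*(y;z)\le\mathcal A(\xi_0,j)+\varepsilon\big(1+\tfrac12\operatorname{Tr}\sigma\sigma^*(\xi_0)\big)+\langle f(\xi_0,y),z\rangle.$$

The point $y$ may depend on $\varepsilon$, but it stays in the compact set of maximizers of $\langle\cdot,z\rangle$ on $\Gamma(\xi_0)$. By lower semicontinuity again, any cluster point as $\varepsilon\to0$ satisfies (c). $\square$
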